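\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\II}{\mathrm{II}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Planes at infinity and first Betti number rigidity]{Nonnegative Ricci curvature, planes at infinity, and first Betti number rigidity}
\author{Claude}
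\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an open $n$-manifold with $\Ric\ge0$ such that one of its asymptotic cones contains a Euclidean plane. We prove that either $M$ is the product of $\R^2$ and a closed manifold, or some asymptotic cone properly contains a plane. It follows that $M$ is flat if $b_1(M)\ge n-3$, which answers a question of Pan and Ye. This completes the list of pairs $(k,b)$ for which an $\R^k$ in an asymptotic cone and $b_1(M)=b$ force flatness. The results also hold with the rank of the fundamental group in place of $b_1$, and we give examples showing that they are sharp.
\end{abstract}

\maketitle

\section{Introduction}

Nonnegative Ricci curvature bounds the first Betti number, and the extremal manifolds are flat. For closed $n$-manifolds the bound is Bochner's $b_1\le n$ \cite{Bo}. For open (complete and noncompact) ones it is Anderson's $b_1\le n-1$ \cite{An}, and the equality case is due to Ye \cite{Ye}. Pan and Ye refined these results using \emph{asymptotic cones}, the pointed Gromov--Hausdorff limits of $(r_i^{-1}M,p)$ with $r_i\to\infty$. An asymptotic cone that contains an isometric copy of $\R^k$ splits as $\R^k\times Z$. It \emph{properly} contains $\R^k$ if $Z$ is not a point. Below, $\mathbb{M}^2$ is the open M\"obius band.

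\begin{thm}\cite[Theorem A]{PY}\label{thm:PY}
Let $M^n$ be open with $\Ric\ge0$. If an asymptotic cone properly contains $\R^k$, then $b_1(M)\le n-k-1$. In the case of equality, $M$ is isometric to $\R^{k+1}\times\mathbb{T}^{n-k-1}$, or to $\R^k\times N$ with $N$ flat and diffeomorphic to $\mathbb{M}^2\times\mathbb{T}^{n-k-2}$.
\end{thm}

Pan and Ye showed that flatness survives without the word ``properly'' when $k=1$ \cite[Theorem B]{PY}. They also observed that it fails when $k\ge3$, because the Schwarzschild metric on $S^{k-1}\times\R^2$ has asymptotic cone $\R^k$. They asked about the remaining case $k=2$ \cite[Question 1.5]{PY}. Their other question, whether $b_1(M)=n-2$ forces the universal cover to split off $\R^{n-2}$, has since been answered by Cucinotta, Magnabosco and Semola \cite{CMS}; see also Huang and Huang \cite{HH}. To our knowledge the case $k=2$ has remained open.

Our first result settles it. Finitely generated subgroups of $\pi_1(M)$ are virtually nilpotent \cite{Mi,Gr}. Let $\rank(M)$ be the supremum of their Hirsch lengths, so that $\rank(M)\ge b_1(M)$.

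\begin{mainthm}\label{thm:rigid}
Let $M^n$ be an open manifold with $\Ric\ge0$, and suppose that an asymptotic cone of $M$ contains $\R^k$, where $k\ge0$. Then $\rank(M)\le n-k$. Moreover, $M$ is flat in each of the following cases:\\
(1) $\rank(M)\ge n-k-1$ and $k\le2$;\\
(2) $\rank(M)\ge n-k-1$ and the cone properly contains $\R^k$;\\
(3) $\rank(M)=n-k$.
\end{mainthm}

\begin{cor}\label{cor:betti}
Let $M^n$ be open with $\Ric\ge0$ and $b_1(M)=n-3$. If an asymptotic cone of $M$ contains $\R^2$, then $M$ is isometric to one of the following:\\
(1) $\R^3\times\mathbb{T}^{n-3}$;\\
(2) $\R^2\times N$, with $N$ flat and diffeomorphic to $\mathbb{M}^2\times\mathbb{T}^{n-4}$;\\
(3) $\R^2\times K$, with $K$ closed and flat and $b_1(K)=n-3$.
\end{cor}

\begin{rems}
(1) The range in Theorem \ref{thm:rigid} is optimal. An $\R^k$ in an asymptotic cone and $b_1(M)=b$ force flatness exactly when $k+b=n$, or $k+b=n-1$ and $k\le2$. In the other cases take the product of $\mathbb{T}^b$ with the Schwarzschild metric, or with $\R^k$ and a paraboloid of dimension $n-k-b\ge2$.\\
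(2) The substance of Theorem \ref{thm:rigid} is case (1) with $k=2$. The passage from $b_1$ to the rank is an adaptation of the argument in \cite{PY}.
\end{rems}

The case $k=2$ follows from a splitting theorem that makes no assumption on the topology, on the volume growth, or on the other asymptotic cones.

\begin{mainthm}\label{thm:split}
Let $M$ be an open manifold with $\Ric\ge0$. If an asymptotic cone of $M$ contains $\R^2$, then exactly one of the following holds:\\
(1) $M$ is isometric to $\R^2\times K$, where $K$ is closed;\\
(2) some asymptotic cone of $M$ properly contains $\R^2$.
\end{mainthm}

In particular, $M$ splits off $\R^2$ if the plane is its unique asymptotic cone. The analogue for a line is contained in \cite{PY}. The analogue for $\R^k$ with $k\ge3$ is false, again by the Schwarzschild metric. Theorems that pass from splitting at infinity to splitting of a covering space are proved in \cite{HH,CMS,NPZ}. They use the covering group together with information at all large scales, whereas here we have a single sequence of scales and no group.

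We deduce Theorem \ref{thm:split} from an estimate. Write $B_r=B_r(p)$, and let $\mathbb{B}_r$ be the disc of radius $r$ in $\R^2$. Let $u=(u^1,u^2)$ be harmonic near $\overline{B_R}$, with $u(p)=0$ and linearly independent components. Put
\[
A^{ij}=\langle\nabla u^i,\nabla u^j\rangle,\qquad
Q^{ij}=\langle\nabla^2u^i,\nabla^2u^j\rangle+\Ric(\nabla u^i,\nabla u^j),
\]
\[
A_r=\fint_{B_r}A,\qquad E(r)=r^2\fint_{B_r}\tr(A_r^{-1}Q).
\]
The matrix $A_r$ is invertible by unique continuation. The quantity $E(r)$ measures how far $u$ is from splitting $B_r$, up to a linear change of the target.

\begin{mainthm}\label{thm:est}
There are $\epsilon(n)>0$ and $C(n)$ with the following property. Let $M^n$ be complete with $\Ric\ge0$, and let $u$ be as above. If $E(R)\le\epsilon$ and $d_{GH}(B_s,\mathbb{B}_s)\le\epsilon s$ for all $s\in[r,R]$, then
\[
E(s)\le C\,E(R)\qquad\text{for all }s\in[r,R].
\]
\end{mainthm}

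The point is that $C$ does not depend on $R/r$. Transformation theorems in the style of Cheeger, Jiang and Naber \cite{CJN} keep $E(s)$ small in terms of $\epsilon$, but not in terms of $E(R)$. Maximal function arguments, as in \cite{KW}, control all smaller scales around most points, but not around a prescribed one. The special role of dimension two in collapsing also appears in the work of Bru\`e and Deng \cite{BD} on the topological regularity of RCD spaces of essential dimension two. Theorem \ref{thm:est} concerns the $n$-manifold itself, and we do not use their results.

One might hope that an asymptotic cone equal to $\R^2$ always forces $M$ to split. By Theorem \ref{thm:rigid} this is true when $b_1(M)\ge n-3$, in particular when $n=3$. Our last result shows that it is false beyond this range.

\begin{mainthm}\label{thm:exmp}
Let $k\ge1$.\\
(1) There is a simply connected open $(k+2)$-manifold with $\Ric\ge0$ that contains no line and has $\R^k$ as an asymptotic cone.\\
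(2) For every $b\ge0$ and $\lambda\in(0,1)$, there is a complete metric on $\R^{k+2}\times\mathbb{T}^b$ with $\Ric>0$ whose unique asymptotic cone is the product of $\R^k$ and the two-dimensional cone of angle $2\pi\lambda$.
\end{mainthm}

For $k=2$, the product of (1) with $\mathbb{T}^{n-4}$ has $b_1=n-4$, has $\R^2$ as an asymptotic cone, and contains no line. By (2), the conditions $b_1=n-k-2$ and $\R^k$ in an asymptotic cone give no splitting of the universal cover when $k\ge1$, in contrast with the case $k=0$ of \cite{CMS}. The first examples that split at infinity but do not split are due to Kasue and Washio \cite{KaW}. Our construction in (1) uses the interpolation of cones of Colding and Naber \cite{CN13}, whose relevance to such examples is noted in \cite{CMS}.

We do not classify the non-flat manifolds with $k\ge3$ and $\rank(M)=n-k-1$. In particular we cannot answer the following.

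\begin{quest}
If an open $n$-manifold with $\Ric\ge0$ has $\R^{n-1}$ as an asymptotic cone, is it Ricci-flat?
\end{quest}

The idea behind Theorem \ref{thm:est} comes from surfaces, where the Gauss--Bonnet theorem makes the angle deficit of a disc increase with the radius. At each dyadic scale we choose a flat cone metric on the target for which $u$ is closest to a Riemannian submersion. The Bochner formula for this target gives a corrected angle deficit $\Phi_j$, which is essentially $E$. It increases with the scale, up to errors that are quadratic in the distance to the cone. A three-annulus argument, in the tradition of \cite{Si,CT}, shows that the sum of the errors is a small fraction of the total increase, up to boundary terms.

\tableofcontents

\section{Preliminaries}

\subsection{Ricci limit spaces and asymptotic cones}
In this paper a Ricci limit space is a pointed limit of complete $n$-manifolds with $\Ric\ge0$.

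\begin{thm}\label{pre:limit}
Let $X$ be a Ricci limit space.\\
(1) \cite{CC96} If $X$ contains a line, then it splits off $\R$ isometrically.\\
(2) \cite{CN12,Ki} There is an integer $\dim X\le n$ such that almost every point has the unique tangent cone $\R^{\dim X}$. Every tangent cone $T$ of $X$ has $\dim T\le\dim X$. The isometry group of $X$ is a Lie group.\\
(3) \cite{CC96,CC97,Co} Suppose that $X$ is an asymptotic cone of $M$ and $\dim X=n$. Then $X$ is a metric cone with vertex at the base point. If $X$ also splits off $\R^{n-1}$, then $M$ is isometric to $\R^n$.
\end{thm}

\begin{prop}\cite[proof of Theorem B]{PY}\label{pre:line}
Let $M$ be open with $\Ric\ge0$, and suppose that $\R$ is an asymptotic cone of $M$. Then either $M=\R\times K$ with $K$ closed, or some asymptotic cone properly contains a line.
\end{prop}

\subsection{Harmonic functions and splitting}
On manifolds with $\Ric\ge0$ we use volume comparison, the $L^1$ and $L^2$ Poincar\'e inequalities on balls \cite{Bu}, and the mean value inequality for subharmonic functions \cite{LS}. The Bochner formula reads $\Delta A=2Q\ge0$.

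\begin{thm}\label{pre:harm}
Let $(M_i,p_i,\m_i)\to(X,x,\m)$, where $\Ric_{M_i}\ge0$ and $\m_i=\vol/\vol(B_1(p_i))$.\\
(1) \cite{CC96} If $X=\R^2$, there are harmonic maps $u_i:B_2(p_i)\to\R^2$ with $u_i(p_i)=0$ and $\fint_{B_1}(|A-I|+\tr Q)\to0$.\\
(2) \cite{CC96,CC97} Suppose that $u_i$ are harmonic maps to $\R^2$ on larger and larger balls, that $u_i(p_i)=0$, and that $\fint_{B_L}(|A-I|+\tr Q)\to0$ for every $L$. Then $X=\R^2\times Z$ as a metric measure space, with Lebesgue measure on $\R^2$, and $u_i$ subconverges locally uniformly to the projection.\\
(3) \cite{Ho} A sequence of functions that is bounded in $W^{1,2}$ on converging balls subconverges strongly in $L^2$ on smaller balls.
\end{thm}

\subsection{Equivariant convergence}
Closed groups of isometries subconverge along a convergent sequence of spaces, and the quotients converge to the quotient of the limit \cite{FY}. Suppose that $X$ is a Ricci limit space and $X/G=\R^k\times Z$. By lifting lines we get $X=\R^k\times X'$, where $G$ acts only on $X'$ and $X'/G=Z$.

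\begin{prop}\cite[Corollaries 3.2 and 3.3]{PY}\label{pre:R}
If $\mathbb{Z}$ acts on $M$ as a closed group of isometries and $\Ric_M\ge0$, then its limit on any asymptotic cone contains a closed subgroup $\R$. If $\R$ acts on a Ricci limit space as a closed group of isometries, then its limit on any tangent cone contains a closed subgroup $\R$.
\end{prop}

\section{The Hessian estimate near a plane}

In this section we prove Theorem \ref{thm:est}. Constants $C$, and those implicit in $O(\cdot)$, depend only on $n$ unless indicated otherwise.

\subsection{Regular scales}
To \emph{normalize at scale $r$} means to replace the metric $g$ by $r^{-2}g$, the map $u$ by $r^{-1}A_r^{-1/2}u$, and the volume by $\m=\vol/\vol(B_r)$. This turns $E(rs)$ into $E(s)$ and gives $A_1=I$.

\begin{lem}\label{lem:poinc}
After normalizing at a scale, $\int_{B_1}|A-I|\,d\m\le CE(1)^{1/2}$. Consequently, for $r\le s$,
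\[
\|A_s^{-1/2}A_rA_s^{-1/2}-I\|\le C(s/r)^nE(s)^{1/2}.
\]
Moreover,
\[
E(r)\le\|A_s^{1/2}A_r^{-1}A_s^{1/2}\|\,\frac{r^2\,\vol B_s}{s^2\,\vol B_r}\,E(s).
\]
\end{lem}

\begin{proof}
Since $|\nabla A|\le C|\nabla u||\nabla^2u|$, the first inequality follows from the $L^1$ Poincar\'e inequality. The second follows by volume comparison, and the third holds because $Q\ge0$.
\end{proof}

A scale $s$ is \emph{$\epsilon$-regular} if $d_{GH}(B_s,\mathbb{B}_s)\le\epsilon s$ and $E(s)\le\epsilon$.

\begin{lem}\label{lem:cpt}
Let $(M_i,p_i,u_i)$ be normalized at scale $1$. Suppose that all scales in $[1,L_i]$ are $\epsilon_i$-regular, where $L_i\to\infty$ and $\epsilon_i\to0$. Then a subsequence of $(M_i,p_i,\m_i)$ converges to $(\R^2,0,\pi^{-1}dx)$, with $u_i$ converging locally uniformly to the identity. For each $L$, we have $\sup_{B_L}|A|\le C$ for large $i$, and $\int_{B_L}|A-I|^2d\m_i\to0$.
\end{lem}

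\begin{proof}
By Lemma \ref{lem:poinc}, $A_L\to I$ and $\fint_{B_L}(|A-I|+\tr Q)\to0$ for each $L\ge1$. The function $\tr A$ is subharmonic, so the mean value inequality bounds it. Now apply Theorem \ref{pre:harm}(2).
\end{proof}

We fix a large integer $N_0(n)$ and a small $\epsilon_0(n)>0$, and call $r$ \emph{good} if all scales in $[r,2^{N_0}r]$ are $\epsilon_0$-regular. By Lemma \ref{lem:cpt} we may assume that, after normalizing at a good scale,
\[
|A|\le C\quad\text{and}\quad\big||u|-d(p,\cdot)\big|\le\tfrac1{100}\qquad\text{on }B_{20}.
\]
We may also assume that $A_s$ and $\m(B_s)$ for $\frac14\le s\le20$, the integral $\int_{B_{20}}|A-I|^2d\m$, and the integral of any one fixed bump function of $u$ are as close to their Euclidean values as we wish. Tightening these requirements does not increase the constants below. In particular, Lemma \ref{lem:poinc} lets us assume that
\begin{equation}\label{eq:slow}
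E(r)\le\sqrt2\,E(2r)\qquad\text{if $r$ is good.}
\end{equation}
If $\varphi$ is supported in $\{|x|<10\}$, we regard $\varphi(u)$ as a smooth function on $M$ that vanishes outside $B_{20}$. Since $\Delta u=0$, we have $\Delta\varphi(u)=A^{kl}\varphi_{kl}(u)$. For the same reason,
\begin{equation}\label{eq:div}
\int A^{kl}\,\partial_lV_k(u)\,d\m=0
\end{equation}
for every smooth vector field $V$ supported in this disc.

\subsection{Comparison with flat cones}
For a positive definite matrix $S$ and $|\alpha|<1$, let
\[
h_{S,\alpha}=(Sx\cdot x)^{-\alpha}S
\]
be the corresponding metric on $\R^2\setminus\{0\}$. It is a flat cone of angle $2\pi(1-\alpha)$, and the linear functions are harmonic for it. We call these metrics \emph{models}. The family of models is preserved by linear changes of coordinates and by multiplication by constants. When we normalize at scale $r$, we also multiply the models by $r^{-2}$.

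Normalize at a good scale. Let $\mathcal K$ be the set of models with $|S-I|+|\alpha|\le\frac14$, and write $|h-h'|$ for the distance between parameters. For $h\in\mathcal K$ put
\[
\Theta=A-h^{-1}(u),\qquad D(h)^2=\int_{B_5\setminus B_{1/4}}|\Theta|^2\,d\m .
\]

\begin{lem}\label{lem:param}
For $h,h'\in\mathcal K$ we have $|h-h'|\le C\|h^{-1}(u)-h'^{-1}(u)\|_{L^2(B_4\setminus B_1)}$.
\end{lem}

\begin{proof}
Write $S=\sigma\hat S$ with $\det\hat S=1$. The value of $h^{-1}$ at any point determines $\hat S$, and
\[
\sqrt{\det h^{-1}(x)}=\sigma^{\alpha-1}(\hat Sx\cdot x)^\alpha .
\]
Hence $(S,\alpha)$ is a uniformly Lipschitz function of the values of $h^{-1}$ at any $x\in u(B_{5/4}\setminus B_1)$ and any $x'\in u(B_4\setminus B_3)$. Average over these two annuli.
\end{proof}

Let $\Gamma$ denote the Christoffel symbols of $h$. The second fundamental form of $u$ as a map into $(\R^2\setminus\{0\},h)$ is $\II^k=\nabla^2u^k+\Gamma^k_{ij}\,du^i\otimes du^j$. Put
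\[
q_h=h_{kl}\big(\langle\II^k,\II^l\rangle+\Ric(\nabla u^k,\nabla u^l)\big)\ge0 .
\]

\begin{lem}\label{lem:point}
Where $|A|\le C$ and $u$ lies in a fixed compact subset of $\R^2\setminus\{0\}$, the following hold for $h=h_{S,\alpha}$ and $h'$ in $\mathcal K$, with constants depending also on that subset:
\begin{gather*}
|\nabla\Theta|\le C\big(q_h^{1/2}+|\Theta|\big),\qquad
|\Delta\Theta|\le C\big(q_h+|\alpha|q_h^{1/2}+|\alpha||\Theta|\big),\\
q_h\le C\big(q_{h'}+|h-h'|^2\big).
\end{gather*}
\end{lem}

\begin{proof}
Since $\partial_lh^{ij}=-\Gamma^i_{kl}h^{kj}-\Gamma^j_{kl}h^{ki}$, we have
\[
d\Theta^{ij}=\II^i(\nabla u^j,\cdot)+\II^j(\nabla u^i,\cdot)-(\Gamma^i_{kl}\Theta^{kj}+\Gamma^j_{kl}\Theta^{ki})\,du^l .
\]
This gives the first estimate. Next, $\Delta\Theta^{ij}=2Q^{ij}-A^{kl}\partial_k\partial_lh^{ij}$ and $\Gamma=O(|\alpha|)$. Writing $\nabla^2u$ in terms of $\II$, we get
\[
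\Delta\Theta^{ij}=O(q_h+|\alpha|q_h^{1/2})+\big[2\Gamma^i_{kl}\Gamma^j_{ms}A^{km}A^{ls}-A^{kl}\partial_k\partial_lh^{ij}\big].
\]
The bracket is a polynomial in $A$ with coefficients $O(|\alpha|)$. It vanishes at $A=h^{-1}$, by the Bochner formula for the harmonic functions $x^i$ on the flat surface $(\R^2\setminus\{0\},h)$. So it is $O(|\alpha||\Theta|)$. The last estimate holds because the two second fundamental forms differ by $O(|h-h'|)$.
\end{proof}

Fix a nonzero smooth function $\xi\ge0$ supported in $\{1<|x|<\frac32\}$. Let $da_h$ be the area form of $h$, and put
\[
w(h)=\int\xi(u)\,d\m\Big/\int\xi\,da_h .
\]
Then $C^{-1}\le w(h)\le C$. The next lemma says that $u$ pushes $\m$ forward to $w(h)\,da_h$, up to a weak error of size $D(h)$.

\begin{lem}\label{lem:avg}
If $h\in\mathcal K$ and $P$ is smooth and supported in $\{\frac34\le|x|\le\frac72\}$, then
\[
\Big|\int P(u)\,d\m-w(h)\int P\,da_h\Big|\le C\|P\|_{C^2}D(h).
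\]
\end{lem}

\begin{proof}
After subtracting a multiple of $\xi$, we may assume that $\int(Sx\cdot x)^{-\alpha}P\,dx=0$. By the Poincar\'e lemma with compact supports, $(Sx\cdot x)^{-\alpha}P=\dive U$ for a vector field $U$ supported in $\{\frac12<|x|<4\}$ with $\|U\|_{C^1}\le C\|P\|_{C^2}$. The field $V=SU$ satisfies $h^{kl}\partial_lV_k=P$. By \eqref{eq:div},
\[
\int P(u)\,d\m=-\int\Theta^{kl}\partial_lV_k(u)\,d\m.\qedhere
\]
\end{proof}

\subsection{An almost monotone angle deficit}
For a model $h$ let $e=h_{ij}A^{ij}$, $\tau^k=\tr\II^k=\Gamma^k_{ij}A^{ij}$, and
\[
X_h=\tfrac12\nabla e-h_{kl}\tau^k\nabla u^l .
\]
The Bochner formula, applied to the composition of $u$ with local Euclidean coordinates of $h$, gives
\begin{equation}\label{eq:bochner}
\dive X_h=q_h-|\tau|_h^2 .
\end{equation}
The coordinates $x^k$ are $h$-harmonic, so $\Gamma^k_{ij}h^{ij}=0$. Therefore $\tau^k=\Gamma^k_{ij}\Theta^{ij}$ and $e-2=h_{ij}\Theta^{ij}$.

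A \emph{cutoff} will be a smooth function $\chi$ on $\R^2$ with $\chi=1$ for $|x|\le\frac34$, $\chi=0$ for $|x|\ge\frac72$, and $\|\chi\|_{C^4}\le C$. Define the flux
\[
\mathcal F(h,\chi)=-\int\langle X_h,\nabla\chi(u)\rangle\,d\m
=\int\Big(\tfrac12(e-2)A^{kl}\chi_{kl}+h_{kl}\tau^kA^{lm}\chi_m\Big)d\m .
\]
Substituting $A=h^{-1}+\Theta$, we obtain
\begin{equation}\label{eq:linear}
\begin{gathered}
\mathcal F(h,\chi)=\int L_h[\Theta]\,d\m+O(D(h)^2),\\
L_h[\Theta]=\tfrac12h_{ij}\Theta^{ij}h^{kl}\chi_{kl}+\chi_k\Gamma^k_{ij}\Theta^{ij}.
\end{gathered}
\end{equation}

The first variation of the flux with respect to the model depends only on the change of angle.

\begin{lem}\label{lem:change}
Let $h=h_{S,\alpha}$ and $h'=h_{S',\alpha'}$ lie in $\mathcal K$, let $\delta=|h-h'|$, and let $\chi$ be a cutoff. Then
\[
\alpha'+\frac{\mathcal F(h',\chi)}{4\pi w(h)}=\alpha+\frac{\mathcal F(h,\chi)}{4\pi w(h)}+O(D(h)^2+\delta^2).
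\]
\end{lem}

\begin{proof}
Put $\beta=h^{-1}-h'^{-1}$, so that $A-h'^{-1}=\Theta+\beta$. We have $D(h')\le D(h)+C\delta$, and the coefficients of $L_{h'}-L_h$ are $O(\delta)$. By \eqref{eq:linear} and Lemma \ref{lem:avg},
\[
\mathcal F(h',\chi)-\mathcal F(h,\chi)=w(h)\int L_h[\beta]\,da_h+O(D(h)^2+\delta^2).
\]
It remains to show that the last integral is $-4\pi(\alpha'-\alpha)+O(\delta^2)$.

This integral is invariant under linear changes of coordinates, so we may take $S=I$. Write $S'=I+\sigma$, let $\sigma_0$ be the trace-free part of $\sigma$, and put $f=\sigma_0x\cdot x/|x|^2$. Up to $O(\delta^2)$,
\[
\beta=|x|^{2\alpha}\Big(\sigma_0-\big(2(\alpha'-\alpha)\log|x|+\alpha f+c\big)I\Big)
\]
for a constant $c$. For $h=|x|^{-2\alpha}I$ we have $\Gamma^k_{ij}\delta^{ij}=0$ and $\Gamma^k_{ij}\sigma_0^{ij}=-2\alpha(\sigma_0x)^k/|x|^2$. So, up to $O(\delta^2)$,
\begin{align*}
\int L_h[\beta]\,da_h
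&=-\int\big(2(\alpha'-\alpha)\log|x|+\alpha f+c\big)\Delta\chi\,dx-2\alpha\int\frac{\sigma_0x\cdot\nabla\chi}{|x|^2}\,dx\\
&=-4\pi(\alpha'-\alpha)-2\alpha\int f\,\frac{x\cdot\nabla\chi}{|x|^2}\,dx .
\end{align*}
Here we used $\int\log|x|\,\Delta\chi\,dx=2\pi$ and $\nabla f=2(\sigma_0x-fx)/|x|^2$. In polar coordinates the last integral equals $-\int_{S^1}f=0$.
\end{proof}

Now let $r_j=2^jr$. Fix a nonincreasing smooth function $\bar\chi$ that equals $1$ on $[0,1.1]$ and $0$ on $[1.5,\infty)$. For each good $r_j$ we make the following definitions in the normalization at $r_j$. Let $h_j=h_{S_j,\alpha_j}$ minimize $D$ over $\mathcal K$, and put
\[
D_j=D(h_j),\qquad w_j=w(h_j),\qquad\chi_j=\bar\chi(|x|).
\]
The cutoff of the next scale is $\chi_{j+1}=\bar\chi(|A_2^{-1/2}x|/2)$ in these coordinates, and $\chi_{j+1}\ge\chi_j$. Set
\[
\Phi_j=\alpha_j+\frac{\mathcal F(h_j,\chi_j)}{4\pi w_j},\qquad
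\mu_j=\frac1{4\pi w_j}\int(\chi_{j+1}-\chi_j)(u)\,q_{h_j}\,d\m\ \ge0 .
\]
These two expressions are unchanged by linear changes of coordinates, by rescaling $\m$, and by multiplying $g$ and $h_j$ by the same constant. So they can be computed in the normalization at any scale.

Since $D_j\le D(h_{I,0})$, Lemma \ref{lem:param} shows that $h_j$ is as close to $h_{I,0}$ as we wish. If $r_{j+1}$ is also good, the same lemma gives, in the normalization at $r_j$,
\begin{equation}\label{eq:next}
|h_{j+1}-h_j|\le C(D_j+D_{j+1}).
\end{equation}

\begin{prop}\label{prop:mono}
If $r_j$ and $r_{j+1}$ are good, then
\[
\Phi_{j+1}-\Phi_j=\mu_j+O(D_j^2+D_{j+1}^2).
\]
\end{prop}

\begin{proof}
Normalize at $r_j$. By \eqref{eq:bochner} and $|\tau|\le C|\Theta|$,
\[
\mathcal F(h_j,\chi_{j+1})-\mathcal F(h_j,\chi_j)=4\pi w_j\mu_j+O(D_j^2).
\]
By Lemma \ref{lem:change} and \eqref{eq:next}, it follows that
\[
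\alpha_{j+1}+\frac{\mathcal F(h_{j+1},\chi_{j+1})}{4\pi w_j}=\Phi_j+\mu_j+O(D_j^2+D_{j+1}^2).
\]
It remains to replace $w_j$ by $w_{j+1}$ on the left. Lemma \ref{lem:avg}, applied to the bump function of scale $r_{j+1}$, and \eqref{eq:next} give $w_{j+1}=w_j+O(D_j+D_{j+1})$. By \eqref{eq:linear} the flux is also $O(D_j+D_{j+1})$. So the replacement costs $O(D_j^2+D_{j+1}^2)$.
\end{proof}

\begin{lem}\label{lem:compare}
If $r_j$ is good, then $D_j^2+\mu_j\le CE(r_{j+3})$ and
\[
C^{-1}E(r_j)-CD_j^2\le\Phi_j\le CE(r_{j+1})+CD_j^2 .
\]
\end{lem}

\begin{proof}
Normalize at $r_j$. The $L^2$ Poincar\'e inequality on $B_5$ gives $D(h_{I,0})^2\le CE(8)$. Hence $D_j^2+|h_j-h_{I,0}|^2\le CE(8)$. Since $q_{h_{I,0}}=\tr Q$, the bound for $\mu_j$ follows from the last estimate in Lemma \ref{lem:point}.

For the constant model $h'=h_{S_j,0}$, the field $X_{h'}=\frac12\nabla\tr(S_jA)$ is smooth on the whole ball. Therefore
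\[
F:=\frac{\mathcal F(h',\chi_j)}{4\pi w_j}=\frac1{4\pi w_j}\int\chi_j(u)\tr(S_jQ)\,d\m
\]
lies between $C^{-1}E(1)$ and $CE(2)$. Lemma \ref{lem:change} gives $\Phi_j=F+O(D_j^2+\alpha_j^2)$, and \eqref{eq:linear} gives $\Phi_j=\alpha_j+O(D_j)$. As $\alpha_j$ is small, these imply $|\alpha_j|\le C(F+D_j)$. Hence $\Phi_j=F+O(D_j^2+F^2)$. As $F$ is small, the claim follows.
\end{proof}

\subsection{The errors are of lower order}

\begin{prop}\label{prop:three}
For every $\eta>0$ there are an integer $N$ and $\epsilon\in(0,\epsilon_0]$, depending only on $n$ and $\eta$, with the following property. If all scales in $[2^{-N}r_j,2^{N+N_0}r_j]$ are $\epsilon$-regular, then
\[
D_j^2\le\eta\max_{|k|\le N}2^{-|k|}\big(D_{j+k}^2+\mu_{j+k}\big).
\]
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of counterexamples with $N\to\infty$ and $\epsilon\to0$. We suppress its index, take $j=0$, and normalize at $r_0$. We have $D:=D_0>0$ and
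\begin{equation}\label{eq:growth}
D_k^2+\mu_k\le\eta^{-1}2^{|k|}D^2\qquad\text{for }|k|\le N.
\end{equation}
By Lemma \ref{lem:cpt}, the spaces converge to $\R^2$, $D\to0$, and $h_k\to h_{I,0}$ for each fixed $k$. By \eqref{eq:next} and \eqref{eq:growth}, $|h_k-h_0|\le C_{k,\eta}D$.

Let $\Theta=A-h_0^{-1}(u)$ and $\vartheta=\Theta/D$. The functions $(\chi_{k+1}-\chi_k)(u)$ form a partition of unity on each fixed annulus. So \eqref{eq:growth} and Lemma \ref{lem:point} give
\[
\int_{B_L\setminus B_{1/L}}\big(|\Theta|^2+|\nabla\Theta|^2+q_{h_0}\big)\,d\m\le C_{L,\eta}D^2
\]
for each $L$. By Theorem \ref{pre:harm}(3), $\vartheta$ subconverges strongly in $L^2_{\rm loc}$ to a symmetric matrix function $\vartheta_\infty$ on $\R^2\setminus\{0\}$. For $\varphi\in C_c^\infty(\R^2\setminus\{0\})$, Lemma \ref{lem:point} gives
\[
\Big|\int\vartheta\,A^{kl}\varphi_{kl}(u)\,d\m\Big|=\Big|\int\varphi(u)\,\Delta\vartheta\,d\m\Big|\le C_{\varphi,\eta}(D+|\alpha_0|)\to0 .
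\]
Hence $\vartheta_\infty$ is harmonic.

The derivative of $(S,\alpha)\mapsto h_{S,\alpha}^{-1}$ at $(I,0)$ has image
\[
\mathcal T=\{b+c\log|x|\,I:\ b\text{ a constant symmetric matrix},\ c\in\R\}.
\]
We claim that $\vartheta_\infty\in\mathcal T$. For each $k$, the function $(h_k^{-1}-h_0^{-1})/D$ subconverges to some $t_k\in\mathcal T$. By \eqref{eq:growth}, the mean of $|\vartheta_\infty-t_k|^2$ over $\{2^{k-2}<|x|<5\cdot2^k\}$ is at most $C\eta^{-1}2^{|k|}$. The function $t_k$ is radial. A nonzero nonradial Fourier mode of a harmonic function grows at least like $|x|$ at infinity or like $|x|^{-1}$ at the origin. So all these modes vanish, and $\vartheta_\infty=b+b'\log|x|$ with constant symmetric matrices $b,b'$.

Let $J$ be the rotation by $\pi/2$. For $\varphi$ as above, the field $V=S_0J\nabla\varphi$ satisfies $h_0^{kl}\partial_lV_k=0$. By \eqref{eq:div}, $\int\vartheta^{kl}\partial_lV_k(u)\,d\m=0$. In the limit, $\int\tr(\vartheta_\infty J\nabla^2\varphi)\,dx=0$. Integrating by parts gives
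\[
\tr\big(b'J\,\nabla^2\log|x|\big)=0\qquad\text{for all }x\ne0 .
\]
The matrices $\nabla^2\log|x|$ span the trace-free symmetric matrices. Therefore $b'=cI$ for some $c$, which proves the claim.

Finally, let $h'$ be the model with parameters $(S_0-Db,\ \alpha_0+Dc/2)$. It lies in $\mathcal K$ far out in the sequence, and $(h'^{-1}-h_0^{-1})/D\to\vartheta_\infty$. By strong convergence, $D(h')/D\to0$. This contradicts the minimality of $h_0$.
\end{proof}

\subsection{Proof of the estimate}

\begin{prop}\label{prop:est}
There are $\epsilon_1(n)>0$ and $C_1(n)\ge1$ such that $E(r)\le C_1E(R)$ whenever all scales in $[r,R]$ are $\epsilon_1$-regular.
\end{prop}

\begin{proof}
Let $\eta=\eta(n)$ be small, to be fixed below, and take $N$ and $\epsilon$ from Proposition \ref{prop:three}. In this proof $C$ does not depend on $\eta$, while $C_\eta$ may. By Lemma \ref{lem:poinc} we can choose $\epsilon_1\le\epsilon$ so small that
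\begin{equation}\label{eq:top}
E(s)\le C_\eta E(R)\qquad\text{for }2^{-2N-N_0-1}R\le s\le R .
\end{equation}
Let $r_j=2^jr$, let $\ell$ be the last index with $r_\ell\le R$, and put $j_1=\ell-N-N_0$. If $j_1\le N$, then \eqref{eq:top} finishes the proof. So assume $j_1>N$, and put
\[
E_*=\max_{N\le j\le\ell}E(r_j).
\]
The scales $r_l$ with $0\le l\le\ell-N_0$ are good. For these $l$, Lemma \ref{lem:compare} and \eqref{eq:slow} give
\begin{equation}\label{eq:apriori}
D_l^2+\mu_l\le C\,2^{\max(N-l,0)/2}E_* .
\end{equation}

Let $N\le j_0\le j_1$. Proposition \ref{prop:three} applies to every $j\in[j_0,j_1]$. With \eqref{eq:apriori} it gives $D_j^2\le C\eta E_*$ for each such $j$. Next we replace the maximum in that proposition by a sum and add over $j\in[j_0,j_1]$. Each index $l\in[j_0,j_1]$ occurs with total weight at most $3$. Any other index occurs with total weight at most $2\cdot2^{-\operatorname{dist}(l,[j_0,j_1])}$. We use \eqref{eq:apriori} for these other indices and for $\mu_{j_1}$. For $\eta\le\frac16$ we get
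\[
\sum_{j=j_0}^{j_1}D_j^2\le6\eta\sum_{j=j_0}^{j_1-1}\mu_j+C\eta E_* .
\]
For small $\eta$, Proposition \ref{prop:mono} now yields
\[
\Phi_{j_1}-\Phi_{j_0}\ge\sum_{j=j_0}^{j_1-1}\mu_j-C\sum_{j=j_0}^{j_1}D_j^2\ge-C\eta E_* .
\]
By Lemma \ref{lem:compare} and \eqref{eq:top},
\[
E(r_{j_0})\le CE(r_{j_1+1})+C\eta E_*\le C_\eta E(R)+C\eta E_* .
\]
For $j_1<j\le\ell$, \eqref{eq:top} bounds $E(r_j)$ directly. Hence $E_*\le C_\eta E(R)+C\eta E_*$. Fixing $\eta$ with $C\eta\le\frac12$ gives $E_*\le2C_\eta E(R)$. Finally, $E(r)\le2^{N/2}E_*$ by \eqref{eq:slow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
Take $\epsilon=\epsilon_1/(2C_1)$. Let $r'\in[r,R]$ be minimal such that $E\le\epsilon_1$ on $[r',R]$. By Proposition \ref{prop:est}, $E\le C_1E(R)\le\epsilon_1/2$ on $[r',R]$. Since $E$ is continuous, $r'=r$.
\end{proof}

\section{Splitting and rigidity}

\begin{proof}[Proof of Theorem \ref{thm:split}]
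In case (1) the only asymptotic cone is $\R^2$, so the two cases exclude each other. If the given cone properly contains $\R^2$, we are in case (2). So suppose that $(R_i^{-1}M,p)\to(\R^2,0)$. By Theorem \ref{pre:harm}(1), there are harmonic maps $u_i:B_{2R_i}\to\R^2$ with $E_i(R_i)\to0$.

Take $\epsilon$ from Theorem \ref{thm:est}, and put
\[
r_i=\inf\{r\in[1,R_i]:\ d_{GH}(B_s,\mathbb{B}_s)\le\epsilon s\text{ for all }s\in[r,R_i]\}.
\]
Then $r_i/R_i\to0$. By Theorem \ref{thm:est}, $E_i\to0$ uniformly on $[r_i,R_i]$. Normalize at $r_i$. Lemma \ref{lem:poinc} shows that the hypotheses of Theorem \ref{pre:harm}(2) hold. So, after passing to a subsequence,
\[
(r_i^{-1}M,p)\to\R^2\times Z .
\]

If $r_i$ is bounded along a further subsequence, the limit is a rescaling of $M$, and so $M=\R^2\times K$. The factor $K$ is compact because $\R^2$ is an asymptotic cone of $M$.

Otherwise $r_i\to\infty$, and $\R^2\times Z$ is an asymptotic cone. If $Z$ were a point, then for large $i$ we would have $d_{GH}(B_s,\mathbb{B}_s)\le\epsilon s$ for all $s\in[r_i/2,r_i]$. This contradicts the definition of $r_i$. So we are in case (2).
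\end{proof}

The next proposition is the version of Theorem \ref{thm:PY} for the rank. We apply the argument of \cite{PY} to one cyclic covering at a time.

\begin{prop}\label{prop:rank}
Let $M^n$ be open with $\Ric\ge0$. If an asymptotic cone properly contains $\R^k$, then $\rank(M)\le n-k-1$, and equality implies that $M$ is flat.
\end{prop}

\begin{proof}
A finitely generated subgroup of $\pi_1(M)$ of Hirsch length $b$ contains a torsion-free nilpotent subgroup of finite index. The latter has a central series $1=\Lambda_0<\dots<\Lambda_b$ with $\Lambda_j/\Lambda_{j-1}\cong\mathbb{Z}$. Along a subsequence of the scales that define the given cone $\R^k\times Z$, we have
\[
(r_i^{-1}\widetilde M,\tilde p,\Lambda_j,\pi_1(M))\to(Y,y,G_j,G).
\]
Here $Y=\R^k\times Y'$, the group $G$ acts only on $Y'$, and $Y'/G=Z$. Each $Y_j=Y/G_j$ is an asymptotic cone of $\widetilde M/\Lambda_j$. Since $Z$ is not a point, $\dim Y_b\ge k+1$.

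We have $Y_j=Y_{j-1}/H_j$, where $H_j$ is the limit of $\Lambda_j/\Lambda_{j-1}$. By Proposition \ref{pre:R}, $H_j$ contains a closed subgroup $\R$. Let $d=\dim Y_j$, and blow up $Y_{j-1}$ at a point lying over a point of $Y_j$ with tangent cone $\R^d$. The limit is $\R^d\times W$, and the limit of $H_j$ acts transitively on $W$. By Proposition \ref{pre:R}, $W$ is noncompact. Being homogeneous, it contains a line. Theorem \ref{pre:limit} gives $\dim Y_{j-1}\ge d+1$. Therefore
\[
n\ge\dim Y\ge k+1+b .
\]

Suppose that $b=n-k-1$. Then $Y$ is a metric cone with vertex $y$. Write $Y'=\R^m\times C(X)$, where the cone $C(X)$ contains no line. Isometries of $Y'$ preserve the product of $\R^m$ with the vertex of $C(X)$. So the orbits $G_jy$ are submanifolds of $\R^m$.

The group $G_{j-1}$ is normal in $G_j$, so all $G_{j-1}$-orbits in $G_jy$ have the same dimension. If they were open in $G_jy$, the image of $G_jy$ in $Y_{j-1}$ would be countable. But this image is an $H_j$-orbit, and it contains an orbit of a closed subgroup $\R$, which acts freely. Hence $\dim G_jy>\dim G_{j-1}y$ for each $j$, and so $m\ge b$. Thus $Y$ splits off $\R^{n-1}$, and $\widetilde M=\R^n$ by Theorem \ref{pre:limit}(3).
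\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Case (2) is Proposition \ref{prop:rank}. For $k=0$ the cone is not a point, so that proposition proves everything. For $k\ge1$ the cone properly contains $\R^{k-1}$, which gives the bound on the rank and case (3).

It remains to treat case (1) when $k\in\{1,2\}$ and no asymptotic cone properly contains $\R^k$. By Proposition \ref{pre:line} or Theorem \ref{thm:split}, $M=\R^k\times K^{n-k}$ with $K$ closed. By \cite{CG}, the universal cover of $K$ is the product of $\R^{\rank(M)}$ and a simply connected closed manifold. The latter has dimension at most $1$, so it is a point. Hence $M$ is flat.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
In case (2) of Theorem \ref{thm:split}, apply Theorem \ref{thm:PY} with $k=2$. In case (1), $K$ is flat by Theorem \ref{thm:rigid}.
\end{proof}

\section{Examples that split only at infinity}

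\subsection{An asymptotic cone $\R^k$ without a line}
We start with a form of the interpolation lemma of Colding and Naber \cite{CN13} in which both ends are exactly conical.

\begin{lem}\label{lem:interp}
Let $\gamma_s$, $0\le s\le1$, be a smooth family of metrics on a closed connected manifold $X^m$ with $\Ric(\gamma_s)>(m-1)\gamma_s$. Suppose that $\vol(\gamma_s)\ge\vol(\gamma_1)$ for all $s$, with strict inequality at $s=0$. Then $(0,\infty)\times X$ carries a metric with $\Ric\ge0$ that is isometric to the cone over $\gamma_0$ near the vertex, and to the end of the cone over $\gamma_1$ near infinity.
\end{lem}

\begin{proof}
Choose $c(s)\le1$ such that $\bar\gamma_s=c(s)^2\gamma_s$ has volume $\vol(\gamma_1)$. By Moser's theorem we may assume that all $\bar\gamma_s$ have the same volume form. Fix $a\in(1,c(0)^{-1})$ such that $\Ric(\bar\gamma_s)>(m-1)a^2\bar\gamma_s$ for all $s$. We take the metric $dr^2+\phi(r)^2\bar\gamma_{\sigma(r)}$, with $\phi$ concave.

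On $(0,2]$ let $\sigma=0$, let $\phi=r/c(0)$ near $0$, and let $\phi'$ decrease to $a$. For $r\ge2$ put $t=L^{-1}\log(r/2)$ and
\[
\phi'=a-(a-1)\zeta_1(t),\qquad\sigma=\zeta_2(t).
\]
Here $\zeta_1,\zeta_2$ are smooth and nondecreasing, equal to $0$ near $t=0$ and to $1$ for $t\ge1$, and $\zeta_1'>0$ on the support of $\zeta_2'$. Where $\sigma$ is locally constant, $\Ric\ge0$ by the formulas for a warped product.

On the support of $\sigma'$, the function $\phi$ is comparable to $r$, and
\[
-\phi''\ge\frac{\kappa}{Lr},\qquad|\sigma'|+r|\sigma''|\le\frac C{Lr}.
\]
Here and below $\kappa>0$ and $C$ are independent of $L$. Since $\partial_s\bar\gamma$ is trace-free, the Riccati equation gives
\[
\Ric(\partial_r,\partial_r)=-m\frac{\phi''}\phi-\frac14\sigma'^2|\partial_s\bar\gamma|^2\ge\Big(\frac\kappa L-\frac C{L^2}\Big)r^{-2}.
\]
For a unit vector $v$ tangent to $X$, the Codazzi and Gauss equations give
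\[
|\Ric(\partial_r,v)|\le\frac CL\,r^{-2},\qquad\Ric(v,v)\ge\Big(\kappa-\frac CL\Big)r^{-2}.
\]
So $\Ric>0$ there if $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exmp}(1)]
Let $n=k+2$, and use coordinates $(x,y,t)\in\R^k\times\R^2\times\R$. For a positive diagonal $n\times n$ matrix $P$, let $\mathcal C_P=\{t\ge|P(x,y)|\}$. The link $X_P$ of $\partial\mathcal C_P$ is a hypersurface of $S^n$ with positive definite second fundamental form. So it has $\Ric>n-2$. By convexity, $\vol(X_P)$ is monotone under inclusion of the cones. We use
\[
P=\mathrm{diag}(\eta,\dots,\eta,\theta^{-1},\theta^{-1}),\qquad0<\eta,\theta<1 .
\]
The unit ball of $\mathcal C_P$ lies in $[-1,1]^k\times[-\theta,\theta]^2\times[-1,1]$. Comparing the areas of the boundaries of these convex sets gives $\vol(X_P)\le C(n)\theta$, independently of $\eta$.

\emph{Step 1.} Given a round cone $\mathcal C_{cI}$, choose $\theta$ with $C(n)\theta<\vol(X_{cI})$. Deform $cI$ to $\min(c,\eta)I$, and then increase the entries until they reach $P$. Every cone on this path contains $\mathcal C_{cI}$ or $\mathcal C_P$. So Lemma \ref{lem:interp} gives a transition with $\Ric\ge0$ from $\partial\mathcal C_{cI}$ to $\partial\mathcal C_P$, for every $\eta$.

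\emph{Step 2.} The vector $v=(e_1,0,2\eta)$ lies in the interior of $\mathcal C_P$. Choose a solid round cone $\mathcal C'$ with axis in the direction $v$ and with its vertex in $\{t<0\}$. Take its aperture so small that it lies in the interior of $\mathcal C_P$ outside a compact set. We place its vertex very far away, in such a way that $\mathcal C'$ converges locally to the half-space $\{t\le1\}$ as $\eta\to0$.

The boundary of $\mathcal C_P\cap\mathcal C'$ has a compact edge, which avoids both vertices. Round it off slightly, using a regularized maximum of the two convex defining functions. We obtain a convex hypersurface $W_\eta$ that is smooth away from $0$. It agrees with $\partial\mathcal C_P$ near $0$ and with $\partial\mathcal C'$ outside a compact set, and its sectional curvature is nonnegative.

As $\eta\to0$, the convex sets bounded by $W_\eta$ converge locally to $\R^k\times\{|y|\le\theta t,\ t\le1\}$. Hence $(W_\eta,0)$ converges in the pointed Gromov--Hausdorff sense to the product of $\R^k$ and a compact surface. So for small $\eta$, a suitable rescaling of $(W_\eta,0)$ is as close to $(\R^k,0)$ as we wish.

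\emph{Step 3.} Start with a rotationally symmetric metric on $\R^n$ with nonnegative curvature and a round conical end. Suppose that we have a simply connected $M_i$ with $\Ric\ge0$ and a round conical end. Far out on this end, insert a large rescaling of the transition from Step 1. Then replace the far part of the new end, which lies in $\partial\mathcal C_P$, by the corresponding part of a very large rescaling of $W_\eta$. The result $M_{i+1}$ is simply connected, has $\Ric\ge0$, and has a round conical end. At some scale larger than $i$ it is $i^{-1}$-close to $\R^k$, because the part constructed earlier is negligible at that scale.

Make the successive modifications far enough out, and let the apertures of the round cones tend to $0$. The limit $M$ is complete and simply connected, has $\Ric\ge0$, and has both $\R^k$ and a ray as asymptotic cones. Since one asymptotic cone is a ray, $M$ contains no line.
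\end{proof}

\subsection{Positive Ricci curvature with $b_1=n-k-2$}

\begin{proof}[Proof of Theorem \ref{thm:exmp}(2)]
Put $a=\lambda/2$. Let $\Sigma$ be $\R^2$ with the metric $g_\Sigma=dr^2+\phi(r)^2d\theta^2$, where
\[
\phi(0)=0,\qquad\phi'=\lambda+(1-\lambda)(1+r^2)^{-a/2}.
\]
Let $g_F$ be a flat product metric on $F=\R^k\times\mathbb{T}^b$, let $d=k+b$, and let $g_0=g_F+g_\Sigma$. With $x$ the coordinate on $\R^k$, put $\rho^2=1+|x|^2+r^2$ and $\omega=\rho^{-2-a}$. Norms and derivatives below refer to $g_0$.

The Gauss curvature of $\Sigma$ is $-\phi''/\phi\ge(1-\lambda)a\,\omega$. Since $\lambda\le r\phi'/\phi\le1$, we have $|\nabla^2\rho^2|\le C$ and $\Delta(\rho^2/2)\ge k+1+\lambda$. Hence $f=\varepsilon\rho^{-a}$ satisfies
\[
-\Delta f\ge a(k-1+\lambda-a)\,\varepsilon\omega\ge a^2\varepsilon\omega,
\]
\[
|\nabla^2f|\le C\varepsilon\omega,\qquad|f||\nabla^2f|+|\nabla f|^2\le C\varepsilon^2\omega .
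\]
This is where we use $k\ge1$.

Consider $g=e^{2f}g_F+e^{2\psi}g_\Sigma$ with $\psi=-\frac12(d-2)f$. The first variation of the Ricci tensor on the tangent space of $F$ is
\[
-\Delta f\,g_F-(d-2)\nabla^2f-2\nabla^2\psi=-\Delta f\,g_F .
\]
Its other components are $O(|\nabla^2f|)$. The remainder is $O(|f||\nabla^2f|+|\nabla f|^2)$, as one sees by expressing $\Ric_g-\Ric_{g_0}$ through the difference of the two connections. So for unit vectors $v$ tangent to $F$ and $v'$ tangent to $\Sigma$,
\begin{gather*}
\Ric_g(v,v)\ge(a^2\varepsilon-C\varepsilon^2)\omega,\qquad
\Ric_g(v',v')\ge\big((1-\lambda)a-C\varepsilon\big)\omega,\\
|\Ric_g(v,v')|\le C\varepsilon\omega .
\end{gather*}
Thus $\Ric_g>0$ for small $\varepsilon$. Since $f\to0$ at infinity, $g$ is complete and has the same asymptotic cone as $g_0$.
\end{proof}

\end{document}
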